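\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\F}{\mathbb{F}}
\newcommand{\bx}{{\bf x}}
\newcommand{\by}{{\bf y}}
\newcommand{\e}{\varepsilon}
\newcommand{\Cow}{C_d^{\tt ow}(p)}

\begin{document}

\title{One-Pass Decoding against Online Adversaries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A jammer may overwrite a $p$-fraction of the $n$ symbols of a codeword, but sees each symbol only after a delay of $dn$ steps. Dey, Jaggi and Langberg proved that, over large alphabets, the capacity of this channel is $\min\{1-p,\,1-2p+d\}$ for $p<1/2$ and zero otherwise, and that efficient codes attain it. Their decoder searches through unions of connected components of a consistency graph.

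We give a short, self-contained proof of this theorem. Our decoder reads the symbols once, in order, keeps or discards each by a vote, and interpolates from the earliest ones it has kept. Its correctness comes down to one inequality. A single attack gives the matching upper bound for all parameters. The decoding time is polynomial, with an exponent that does not depend on $p$ or $d$.
\end{abstract}

\section{Introduction}

Alice has a message for Bob, and sends it as a sequence $\bx=(x_1,\dots,x_n)$ of symbols from a large alphabet. Between them sits Calvin, who knows their code and may tamper with $pn$ of the symbols. If Calvin reads all of $\bx$ before he acts, the best possible rate is $1-2p$ (for $p<1/2$), and Reed--Solomon codes achieve it.

\paragraph{Online adversaries}
Dey, Jaggi and Langberg \cite{DJL08,DJL13} asked how much is gained when Calvin has to act during the transmission, on stale information. Their {\em $d$-delay online} adversary must settle the fate of $x_i$ having seen only $x_1,\dots,x_{i-dn}$. Alice may toss private coins, but she shares no secret with Bob.

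\paragraph{Error model}
We are concerned with {\em overwrite} errors, where Calvin puts a symbol of his choice in place of $x_i$. This is the hard case of \cite{DJL08}. Calvin can insert a perfectly well-formed symbol, so Bob cannot recognize an error by examining one symbol on its own.

\paragraph{Our results}
We give a new proof of the main theorem of \cite{DJL08} (Theorem~3 there). Write $\Cow$ for the capacity against a $d$-delay overwriting adversary.

\begin{theorem}[Dey, Jaggi and Langberg]
\label{the:over}
Let $p\in[0,1]$ and $d\in(0,1]$. Then
\[
\Cow=
\begin{cases}
1-p, & p<1/2,\ p\le d,\\
1-2p+d, & p<1/2,\ p>d,\\
0, & p\ge 1/2.
\end{cases}
\]
Codes with polynomial-time encoding and decoding achieve this capacity.
\end{theorem}

It is easiest to work at a fixed block length. Let Calvin corrupt at most $t$ symbols with a delay of $D\ge1$ steps, and put
\begin{equation}
\label{eq:k}
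k=\min\{n-t,\ n-2t+D-1\}\ \text{ if } 2t<n,
\qquad k=0\ \text{ if } 2t\ge n.
\end{equation}
Over large alphabets, $k$ is exactly the number of symbols that can be conveyed, in the following sense.

\begin{theorem}[Fixed block length]
\label{the:finite}
Let $n,D\ge1$ and $t\ge0$ be integers.
\begin{enumerate}
\item[(a)] A code over an alphabet of size $q$ with error probability at most $\e<1/2$ has at most $q^k/(1-2\e)$ messages.
\item[(b)] Suppose $2t<n$. For every $m\ge1$ and every prime power $q'\ge n$, there is an explicit code over an alphabet of size $q=(q')^{m+k+1}$ with $(q')^{km}$ messages and error probability at most $n^2m/q'$. Encoding and decoding take $O(n^2(m+k))$ operations in $\F_{q'}$.
\end{enumerate}
\end{theorem}

The only proof of Theorem~\ref{the:over} that we know of is the original one.\footnote{All comparisons refer to the arXiv version \cite{DJL08}. The text of the journal version \cite{DJL13} was not available to us.} There, Bob forms a graph on the received symbols, joining nearby ones that authenticate each other. He lists unions of up to $p/d$ connected components, and tests each union for size, for pairwise consistency, and for agreement with a Reed--Solomon codeword. One must show that a correct candidate appears on the list, and then determine the shape of a false candidate in order to rule it out. The proof below has no graph, no list of candidates and no structural analysis. It also replaces the three attacks of the original upper bound by one.

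Most of the ingredients are borrowed. From \cite{DJL08} we take the wait-and-attack strategy, the combination of a Reed--Solomon code with pairwise hashes, and the observation that a hash is effective as long as Calvin has not seen its key. Pairwise authentication of shares goes back to Rabin and Ben-Or \cite{RB89}, and is used against network jammers in \cite{JLHE05,ZKBJS15}. Arranging such checks as rows and columns of a bivariate polynomial is familiar from verifiable secret sharing \cite{BGW88}. Attacks that resample the codeword given a prefix appear in \cite{DJLS12}, and decoders that take candidates from a prefix and check them on the suffix appear in \cite{CJL16}. Closest to our decoder is the robust secret sharing scheme of Cevallos, Fehr, Ostrovsky and Rabani \cite{CFOR12}, in which a rejected share loses its right to vouch for others. They iterate this rule and then run an error-correcting decoder. What we add is that, against a delayed adversary, one pass of such a rule in time order leaves the first $k$ survivors free of errors.

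\paragraph{Outline of proof techniques}
For the upper bound, Calvin watches the first $k$ symbols and blanks the next ones while he waits out his delay. He then replaces half of what remains by an independent continuation of the prefix he saw. Bob cannot tell which half is genuine.

For the lower bound, each symbol carries a Reed--Solomon share and a vote on every share. Bob discards a symbol when more than $t$ symbols either vote against it or have already been discarded. A false share at position $j$ is opposed by all intact symbols after position $j-D$, so it can survive only if $j$ is large. Each earlier discard counts as one more vote against it, and so raises the bound on $j$ by one. Thus the {\em rank} of a false share among the survivors exceeds $k$, however Calvin spends his budget.

\paragraph{Outline}
Section~\ref{sec:defns} fixes the model. Section~\ref{sec:finite} proves Theorem~\ref{the:finite}, and Section~\ref{sec:over} deduces Theorem~\ref{the:over}. Section~\ref{sec:conc} concludes. The Appendix lists the code parameters and treats two variants of the model.

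\section{Definitions and Notation}
\label{sec:defns}

The model is that of \cite{DJL08}. We write $[n]=\{1,\dots,n\}$, and $\bx_I$ for the restriction of $\bx$ to $I\subseteq[n]$. The constants $p$ and $d$ correspond to $t=\lfloor pn\rfloor$ and $D=\lceil dn\rceil$.

{\bf Alice:} From a message $u$, one of $M$ possibilities, and from her private coins, Alice computes a codeword $\bx\in\F_q^n$. The {\em rate} is $(\log_qM)/n$.

{\bf Calvin/Channel:} At time $i$ Calvin either lets $x_i$ through or overwrites it. This decision, and the value he writes, are functions of the code, of his own coins, and of the symbols $x_\ell$ with $\ell\le i-D$. The resulting word is $\by$. The set $T=\{i:y_i\ne x_i\}$ of {\em corrupted} positions must have size at most $t$. Positions outside $T$ are {\em intact}. Calvin's computing power is unlimited.

{\bf Bob:} Bob applies a possibly randomized decoder to $\by$ and outputs a message.

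{\bf Code parameters:} The {\em error probability} is the probability that Bob's output is not $u$, maximized over $u$ and over Calvin's strategies. A rate $R$ is {\em achievable} if, for all $\e,\delta>0$ and all large $n$, some code of length $n$ has rate at least $R-\delta$ and error probability at most $\e$. The alphabet size $q$ is chosen with the code and may be $\exp(\mathrm{poly}(n))$. The capacity $\Cow$ is the supremum of the achievable rates.

\begin{remark}
Our code works even if Calvin is told $u$ in advance. Our attack does not use $u$, and it defeats inefficient codes as well as efficient ones.
\end{remark}

{\bf Packets:} When $q$ is a power of $q'$, we regard a symbol of $\F_q$ as a {\em packet} of elements of $\F_{q'}$.

\section{Proof of Theorem~\ref{the:finite}}
\label{sec:finite}

{\bf Proof of the upper bound (a):}
Cut $[n]$ into four consecutive, possibly empty, intervals $P,Z,A,B$. If $2t<n$, let $b=\min\{t,D-1\}$, so that $k=n-2t+b$, and give them lengths $k,\ b,\ t-b,\ t-b$. If $2t\ge n$, give them lengths $0,\ 0,\ \lfloor n/2\rfloor,\ \lceil n/2\rceil$. In both cases $|P|=k$, and each of $Z\cup A$ and $Z\cup B$ has size at most $t$.

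Let $u$ be a uniformly random message. Calvin watches $\bx_P$ and overwrites $Z$ with zeros. He draws a fresh pair $(u',\bx')$ from the conditional distribution of $(u,\bx)$ given $\bx_P$, and copies $\bx'$ onto either $B$ or $A$. Both options respect the delay: if $P$ and $A\cup B$ are nonempty, then $|Z|=D-1$, so Calvin knows $\bx_P$ when $A$ begins. In the two options Bob receives, respectively,
\[
\by=(\bx_P,{\bf 0},\bx_A,\bx'_B)
\qquad\text{and}\qquad
\tilde\by=(\bx_P,{\bf 0},\bx'_A,\bx_B).
\]
Given $\bx_P=\bx'_P$, the pairs $(u,\bx)$ and $(u',\bx')$ are independent and identically distributed. Swapping them shows that $(u,\tilde\by)$ has the same distribution as $(u',\by)$. Hence Bob's output on $\by$ differs from $u$ with probability at most $\e$, and also differs from $u'$ with probability at most $\e$. Therefore
\[
1-2\e\ \le\ \Pr[u=u']
\ =\ \sum_{z}\sum_{v}\Pr[u=v,\ \bx_P=z]\,\Pr[u=v\mid\bx_P=z]
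\ \le\ \frac{q^k}{M}.
\]
Here $z$ runs over the at most $q^k$ possible prefixes and $v$ over the messages. For the last step, the first factor is at most $1/M$ and the second sums to $1$ over $v$. \qed

\medskip
\noindent{\bf Proof of the lower bound (b):}
Fix distinct $\alpha_1,\dots,\alpha_n\in\F_{q'}$. A message is a polynomial $f(X,Y)$ over $\F_{q'}$ of degree less than $k$ in $X$ and less than $m$ in $Y$. Alice picks independent uniform keys $r_1,\dots,r_n\in\F_{q'}$ and sends the packets
\[
x_i=(w_i,r_i,\sigma_i),\qquad\text{where}\quad
w_i(Y)=f(\alpha_i,Y),\quad \sigma_i(X)=f(X,r_i).
\]
A packet consists of $m+1+k$ elements of $\F_{q'}$. We call $w_i$ its {\em share}. Any $k$ shares determine $f$, by interpolation in $X$.

Write $y_i=(w'_i,r'_i,\sigma'_i)$ for the received packets. The set of {\em votes against} position $j$ is
\[
V_j=\{i\in[n]:\ \sigma'_i(\alpha_j)\ne w'_j(r'_i)\}.
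\]
Since $\sigma_i(\alpha_j)=f(\alpha_j,r_i)=w_j(r_i)$,
\begin{equation}
\label{eq:vote}
\text{an intact $i$ lies in $V_j$ if and only if } w'_j(r_i)\ne w_j(r_i).
\end{equation}

\begin{lemma}
\label{lem:hash}
With probability at least $1-n^2m/q'$, the following holds for every $j$: if $w'_j\ne w_j$, then $V_j$ contains all intact positions $i>j-D$.
\end{lemma}

\begin{proof}
Fix $f$ and Calvin's coins. Then $w_j$ is fixed, and each $x_\ell$ is a function of $r_\ell$. So the polynomial $w'_j-w_j$ depends only on the keys $r_\ell$ with $\ell\le j-D$, and is independent of $r_i$ for $i>j-D$. Its degree is less than $m$, so the probability that it is nonzero and vanishes at $r_i$ is at most $m/q'$. Take a union bound over the pairs $(i,j)$ with $i>j-D$, and apply~\eqref{eq:vote}.
\end{proof}

\noindent{\bf One-pass decoding algorithm:}
\begin{enumerate}
\item For $j=1,\dots,n$ in turn, let $E_j\subseteq[j-1]$ be the set of positions discarded so far. Discard $j$ if $|E_j\cup V_j|>t$, and keep it otherwise.
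\item Interpolate $f$ from the shares $w'_j$ at the first $k$ kept positions.
\end{enumerate}

\begin{claim}
\label{claim:decode}
Whenever the conclusion of Lemma~\ref{lem:hash} holds, the algorithm outputs $f$.
\end{claim}

\begin{proof}
Only corrupted positions are discarded. Indeed, suppose inductively that $E_j\subseteq T$, and let $j$ be intact. Then $V_j\subseteq T$ by~\eqref{eq:vote}, so $|E_j\cup V_j|\le t$ and $j$ is kept. In particular, at least $n-t\ge k$ positions are kept.

Now let $j$ be a kept position with $w'_j\ne w_j$. There are $\min\{n,\,n-j+D\}$ positions $i>j-D$, and all but at most $t$ of them are intact. The intact ones lie in $V_j$ and not in $E_j$. Hence
\[
t\ \ge\ |E_j\cup V_j|\ \ge\ |E_j|+\min\{n,\,n-j+D\}-t.
\]
As $n>2t$, the minimum cannot equal $n$, and rearranging gives
\[
j-|E_j|\ \ge\ n-2t+D\ >\ k.
\]
But $j-|E_j|$ is the rank of $j$ among the kept positions. So the first $k$ kept shares are correct.
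\end{proof}

Encoding costs $O(km)$ field operations per packet. Decoding computes $n^2$ votes at cost $O(m+k)$ each, and performs $m$ interpolations at cost $O(k^2)$ each. This proves (b). \qed

\section{Proof of Theorem~\ref{the:over}}
\label{sec:over}

Take $t=\lfloor pn\rfloor$ and $D=\lceil dn\rceil$. By Theorem~\ref{the:finite}(a), a code with error probability at most $1/4$ has at most $2q^k$ messages, and hence rate at most $(k+1)/n$.

If $p\ge1/2$, then $k=0$ for every even $n$, so the capacity is zero.

If $p<1/2$, then $2t<n$ and $k/n\to\min\{1-p,\,1-2p+d\}$, so this limit bounds the capacity from above. To attain it, apply Theorem~\ref{the:finite}(b) with $m=n^2$ and with $q'$ the least power of two that is at least $n^5$. The rate is $\frac kn\cdot\frac{m}{m+k+1}$, which has the same limit, and the error probability is at most $1/n$. The alphabet has size $\exp(O(n^2\log n))$. Constructing $\F_{q'}$, encoding and decoding all take time polynomial in $n$. \qed

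\section{Conclusion}
\label{sec:conc}

To decode against a delayed overwriting adversary, Bob does not have to identify the corrupted packets. Some of them may survive his vote, but those among the first $k$ survivors carry correct shares. The argument still needs room in each symbol for a key and about $n$ hash values. It therefore says nothing about small alphabets, for which we refer to the work on causal adversaries in \cite{DJLS12,CJL16}.

\begin{thebibliography}{10}

\bibitem{BGW88}
M.~Ben-Or, S.~Goldwasser and A.~Wigderson.
Completeness theorems for non-cryptographic fault-tolerant distributed computation.
In {\em Proc.\ STOC}, 1988.

\bibitem{CFOR12}
A.~Cevallos, S.~Fehr, R.~Ostrovsky and Y.~Rabani.
Unconditionally-secure robust secret sharing with compact shares.
In {\em Proc.\ EUROCRYPT}, pages 195--208, 2012.

\bibitem{CJL16}
Z.~Chen, S.~Jaggi and M.~Langberg.
The capacity of online (causal) $q$-ary error-erasure channels.
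arXiv:1602.00276, 2016.

\bibitem{DJL08}
B.~K. Dey, S.~Jaggi and M.~Langberg.
Codes against online adversaries.
arXiv:0811.2850, 2008.

\bibitem{DJL13}
B.~K. Dey, S.~Jaggi and M.~Langberg.
Codes against online adversaries: large alphabets.
{\em IEEE Transactions on Information Theory}, 59(6), 2013.

\bibitem{DJLS12}
B.~K. Dey, S.~Jaggi, M.~Langberg and A.~D. Sarwate.
Upper bounds on the capacity of binary channels with causal adversaries.
arXiv:1204.2587, 2012.

\bibitem{JLHE05}
S.~Jaggi, M.~Langberg, T.~Ho and M.~Effros.
Correction of adversarial errors in networks.
In {\em Proc.\ ISIT}, 2005.

\bibitem{RB89}
T.~Rabin and M.~Ben-Or.
Verifiable secret sharing and multiparty protocols with honest majority.
In {\em Proc.\ STOC}, 1989.

\bibitem{ZKBJS15}
Q.~Zhang, S.~Kadhe, M.~Bakshi, S.~Jaggi and A.~Sprintson.
Coding against a limited-view adversary: the effect of causality and feedback.
arXiv:1504.05984, 2015.

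\end{thebibliography}

\appendix

\section{Parameters of the code}

To come within a fixed $\delta>0$ of rate $k/n$, take $m=\lceil(n+1)/\delta\rceil$ in Theorem~\ref{the:finite}(b), and let $q'$ be the least power of two that is at least $n^3m$. The error probability is again at most $1/n$. Counting $O(\log^2q')$ bit operations per field operation gives the last row of Table~\ref{table:1}.

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|}
\hline
 & Alphabet size & Complexity\\ \hline
\cite[Table 1]{DJL08}, $d<p<1/2$ & $n^{\Omega(n^2/\delta^2)}$ & $O(n^{p/d+2}\log n\log^3q)$\\ \hline
\cite[Table 1]{DJL08}, $p<d$, $p<1/2$ & $n^{\Omega(n^2/\delta^2)}$ & $O(n^{2}\log n\log^3q)$\\ \hline
This paper, all $p<1/2$ and $d>0$ & $n^{O(n/\delta)}$ & $O(n^2\log^2q)$\\ \hline
\end{tabular}
\caption{Codes at a fixed distance $\delta$ from capacity, for large $n$.}
\label{table:1}
\end{table}

\section{The $0$-delay and jam-or-listen models}

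Two companion results of \cite{DJL08} follow from the same attack.

An adversary with no delay can run the attack for $D=1$, which bounds the capacity by $\max\{1-2p,0\}$. Since he sees $x_i$ before acting on it, he can do so with additive errors as well as by overwriting. Reed--Solomon codes meet this bound.

A {\em jam-or-listen} adversary never learns the symbols he jams. Our attack reads only inside $P$ and writes only outside $P$, so an overwriting adversary of this kind can carry it out. Our code withstands him because it withstands the unrestricted one. Theorems~\ref{the:over} and~\ref{the:finite} therefore hold for him unchanged.

\end{document}
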